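\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent\emph{Proof}: }{\hfill$\Box$\par\medskip}
\newcommand{\F}{\mathbb{F}}
\begin{document}
\title{A short proof of Leducq's theorem on PN power mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule \vspace{0.5cm}
\noindent\textbf{\textit{Abstract}}: Leducq has shown that, for $p$ an odd
prime and $m\equiv1 \bmod p$, the mapping $x\mapsto x^m$ is PN on infinitely
many extensions of $\F_p$ only if $m=1+p^l$. The main step is to find an
absolutely irreducible factor of $\frac{(x+1)^m-x^m-(y+1)^m+y^m}{x-y}$ over
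$\F_p$. We obtain such a factor from a single application of B\'ezout's Theorem,
without classifying the singular points and without checking small exponents.
When $m$ is even, this factor has degree greater than $2m/3$.
\vspace{0.5cm}
\hrule

\section{Introduction}

In \cite{Led}, Leducq determines the exponents $m\equiv1\bmod p$ for which
$x\mapsto x^m$ is perfectly nonlinear (PN) on infinitely many extensions of
$\F_p$. She adapts a method developed in characteristic 2 by Janwa, McGuire and
Wilson \cite{JMW}, Jedlicka \cite{Jed}, and Hernando and McGuire \cite{HM}. Our
purpose is to give a much shorter proof of her result.

Throughout, $p$ is an odd prime and $K$ is an algebraic closure of $\F_p$. A
polynomial is absolutely irreducible if it is irreducible over $K$.

\begin{definition}
A function $\phi:\F_{p^n}\to\F_{p^n}$ is PN if $x\mapsto\phi(x+a)-\phi(x)$
permutes $\F_{p^n}$ for every $a\in\F_{p^n}^*$.
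\end{definition}

We fix $m\geq3$ with $m\equiv1\bmod p$ and write
$$m=1+qk,\qquad q=p^l\geq3,\qquad p\nmid k.$$
The case $k=1$ gives a classical family.

\begin{proposition}[\cite{DO,CM}]\label{known}
The mapping $x\mapsto x^{1+p^l}$ is PN on $\F_{p^n}$ whenever $n/\gcd(n,l)$ is
odd.
\end{proposition}

The other exponents are studied through the polynomial
$$h(x,y)=\frac{(x+1)^m-x^m-(y+1)^m+y^m}{x-y}\in\F_p[x,y],$$
which has degree $m-2$. The link is the following standard fact
\cite[Proposition 1.5]{Led}; we include its proof for completeness.

\begin{proposition}\label{weil}
Suppose that some absolutely irreducible $Q\in\F_p[x,y]$ divides $h$. Then
$x\mapsto x^m$ is PN on only finitely many fields $\F_{p^n}$.
\end{proposition}

\begin{proof}
By Weil's bound \cite[p.~331]{LN}, $Q$ has $p^n+O(p^{n/2})$ zeros in
$\F_{p^n}^2$ as $n\to\infty$. The polynomial $h(x,x)=(x+1)^{m-1}-x^{m-1}$ is
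nonzero, so at most $m-2$ of these zeros satisfy $x=y$. For large $n$ there is
therefore a zero with $x\neq y$, and $x\mapsto(x+1)^m-x^m$ is not injective on
$\F_{p^n}$.
\end{proof}

\begin{theorem}\label{main}
If $m\geq3$, $m\equiv1\bmod p$ and $m\neq1+p^l$, then $h$ is divisible by an
absolutely irreducible polynomial with coefficients in $\F_p$. For $m$ even,
this polynomial can be chosen of degree greater than $2m/3$.
\end{theorem}

The first assertion is \cite[Theorem 1.6]{Led}, where it is stated with the
additional hypothesis $k\neq q-1$.

\begin{corollary}[Leducq]
Let $m\geq3$ and $m\equiv1\bmod p$. Then $x\mapsto x^m$ is PN on $\F_{p^n}$ for
infinitely many $n$ if and only if $m=1+p^l$.
\end{corollary}

\begin{proof}
If $m=1+p^l$, Proposition \ref{known} applies to every odd $n$. Otherwise,
combine Theorem \ref{main} with Proposition \ref{weil}.
\end{proof}

\begin{remark}\label{odd}
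For $m$ odd, the numerator of $h$ vanishes identically when $y=-1-x$, as noted
in \cite{HMM}. Hence $x+y+1$ divides $h$, and Theorem \ref{main} holds.
\end{remark}

The proof in \cite{Led} sorts the singular points of $h$ into eight types and
bounds intersection numbers for each type. It then treats three ranges of
$\gcd(k,q-1)$ separately and checks a list of small pairs $(q,k)$. Hernando,
McGuire and Monserrat \cite{HMM} independently carried out a similar analysis,
which leaves out some exponents, notably those with $q=3$. Both papers mention
related work of Coulter. Zieve \cite{Zie} settled the case $m\not\equiv1\bmod p$
by a different method, and relies on \cite{Led} for $m\equiv1\bmod p$. Much
deeper results, on monodromy groups of exponential sums \cite{KT} and on
exceptional polynomials \cite{Fan}, also bear on the question; we do not use
them.

We keep the strategy of \cite{JMW,Jed,HM,Led}, which is to apply B\'ezout's
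Theorem to two complementary factors; the threshold $2/9$ of Part \ref{P4}
already occurs in \cite[Lemma 4.1]{Led}. Two observations remove the case
analysis. In Part \ref{P2}, the involution $y\mapsto-1-y$ halves the obvious
bound on the number of affine singular points. (For $m\not\equiv1\bmod p$, this
symmetry is exploited in \cite{Zie}; compare also conditions (A)(b) and (A)(c)
in the main theorem of \cite{HMM}.) In Part \ref{P3}, we use the classical
device of intersecting a curve with a polar. Here the polars are $q$-th powers,
and this gives one bound for the intersection numbers at all singular points.
Theorem \ref{main} is deduced in Part \ref{P4}.

In view of Remark \ref{odd}, we suppose in what follows that $m$ is even and
$m\neq1+p^l$. Thus \emph{$k$ is odd and $k\geq3$}.

\section{Singularities of $F$}\label{P2}

Let $\widehat h$ be the homogenization of $h$. We work in $\mathbb{P}^2(K)$ with
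the curve of degree $m$ defined by
$$F(x,y,z)=(x+z)^m-x^m-(y+z)^m+y^m=z(x-y)\,\widehat h(x,y,z).$$

\begin{proposition}\label{count}
The curve $F$ has at most $\frac{k^2+1}{2}$ singular points.
\end{proposition}

\begin{proof}
Since $m=1+qk$, we have
\begin{equation}\label{partials}
F_x=A^q,\qquad F_y=B^q,\qquad F_z=C^q,
\end{equation}
where
$$A=(x+z)^k-x^k,\qquad B=y^k-(y+z)^k,\qquad C=(x+z)^k-(y+z)^k.$$
So a singular point $(x_0:y_0:z_0)$ satisfies
\begin{equation}\label{sing}
x_0^k=(x_0+z_0)^k=(y_0+z_0)^k=y_0^k\neq0,
\end{equation}
the common value being nonzero because $x_0,y_0,z_0$ are not all zero.

\emph{Points at infinity.} If $z_0=0$, the point is $(\omega:1:0)$ with
$\omega^k=1$. There are $k$ such points.

\emph{Affine points.} If $z_0=1$, then $x_0$ and $y_0$ belong to the set $R$ of
roots of $(X+1)^k-X^k$, and $|R|\leq k-1$. The involution $y\mapsto-1-y$
preserves $R$ and, $k$ being odd,
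$$(-1-y)^k=-(y+1)^k=-y^k\qquad\textrm{for all }y\in R.$$
For fixed $x_0\in R$, it therefore exchanges the sets
$$\{y\in R:\ y^k=x_0^k\}\qquad\textrm{and}\qquad\{y\in R:\ y^k=-x_0^k\}.$$
These are disjoint, as $x_0\neq0$ and $p$ is odd. So each $x_0$ leaves at most
$\frac{k-1}{2}$ choices for $y_0$.

In total there are at most $k+\frac{(k-1)^2}{2}=\frac{k^2+1}{2}$ singular
points.
\end{proof}

By \eqref{sing}, all the singular points lie in the chart $y=1$, with
coordinates $x,z$. (The analogous chart is used in characteristic 2, see
\cite{HM}.)

\begin{lemma}\label{transverse}
At each singular point of $F$, the curves $A$ and $C$ are smooth and have
distinct tangent lines.
\end{lemma}

\begin{proof}
Let $(x_0:1:z_0)$ be the point, and put $a=x_0$, $b=1+z_0$, $c=x_0+z_0$. By
\eqref{sing}, $a^k=b^k=c^k=1$. Hence, at this point, $A=C=0$ and
$$\begin{vmatrix}A_x&A_z\\C_x&C_z\end{vmatrix}
=k^2\begin{vmatrix}c^{-1}-a^{-1}&c^{-1}\\c^{-1}&c^{-1}-b^{-1}\end{vmatrix}
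=k^2\,\frac{c-a-b}{abc}=-\frac{k^2}{abc},$$
which is nonzero since $p\nmid k$.
\end{proof}

\section{A uniform intersection number bound}\label{P3}

For $u,v\in K[x,z]$ and $t\in K^2$, let $m_t(u)$ be the multiplicity of $u$ at
$t$ and $I_t(u,v)$ the intersection number. We need only the following basic
properties \cite[Section 3.3]{Ful}:
\begin{itemize}
\item[(i)] $I_t(u,v+uw)=I_t(u,v)$ and $I_t(u,vw)=I_t(u,v)+I_t(u,w)$ for all
$w\in K[x,z]$;
\item[(ii)] $I_t(u,v)\geq m_t(u)m_t(v)$, with equality when $u$ and $v$ have no
common tangent line at $t$.
\end{itemize}

\begin{lemma}\label{local}
Let $F=uv$ with $u,v\in K[x,y,z]$. Every common zero $t\in\mathbb{P}^2(K)$ of
$u$ and $v$ is a singular point of $F$, and
$$I_t(u,v)\leq\frac{(q+1)^2}{4}.$$
\end{lemma}

\begin{proof}
The first assertion follows from the product rule. We can thus set $y=1$ in all
our polynomials. Put $r=m_t(u)\geq1$.

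By Lemma \ref{transverse}, the curves $A+\lambda C$, $\lambda\in K$, are smooth
at $t$ and have pairwise distinct tangent lines there. As $K$ is infinite, one
of them, say $L=A+\lambda C$, shares no tangent line with $u$ at $t$. By (ii),
$I_t(u,L)=r$.

Let $D=\frac{\partial}{\partial x}+\lambda^q\frac{\partial}{\partial z}$. By
\eqref{partials},
$$L^q=A^q+\lambda^qC^q=DF=u\,Dv+v\,Du,$$
so (i) gives
$$qr=I_t(u,L^q)=I_t(u,v)+I_t(u,Du).$$
In particular $I_t(u,Du)$ is finite, so $Du\neq0$. Since $m_t(Du)\geq r-1$,
property (ii) yields $I_t(u,Du)\geq r(r-1)$. Therefore
$I_t(u,v)\leq r(q+1-r)\leq\frac{(q+1)^2}{4}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{P4}

B\'ezout's Theorem \cite[Section 5.3]{Ful} states that two forms
$u,v\in K[x,y,z]$ without common factor satisfy
$\sum_tI_t(u,v)=\deg(u)\deg(v)$, where $t$ runs over their common zeros in
$\mathbb{P}^2(K)$.

\begin{lemma}\label{gap}
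No divisor of $F$ in $K[x,y,z]$ has its degree in the interval
$\left[\frac m3,\frac{2m}{3}\right]$.
\end{lemma}

\begin{proof}
Suppose that $F=uv$ with $\deg(u)$ in this interval, so that
$\deg(u)\deg(v)\geq\frac{2m^2}{9}$. By Lemma \ref{local} and Proposition
\ref{count}, $u$ and $v$ have at most $\frac{k^2+1}{2}$ common zeros, and hence
no common factor. Since $k\geq3$ and $q\geq3$, we have
$$9(k^2+1)<(3k+1)^2\quad\textrm{and}\quad(3k+1)(q+1)=4m-(q-3)(k-1)\leq4m.$$
So B\'ezout's Theorem and Lemma \ref{local} give
$$\deg(u)\deg(v)\leq\frac{k^2+1}{2}\cdot\frac{(q+1)^2}{4}
<\frac{(3k+1)^2(q+1)^2}{72}\leq\frac{2m^2}{9},$$
a contradiction.
\end{proof}

\noindent\emph{Proof of Theorem \ref{main}}: Among the divisors of $F$ in
$K[x,y,z]$ of degree at least $\frac m3$, choose one, $u$, of least degree. By
Lemma \ref{gap}, $\deg(u)>\frac{2m}{3}$. If $u$ were a product of two
nonconstant polynomials, one of them would have degree greater than $\frac m3$,
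against the choice of $u$. So $u$ is irreducible over $K$.

Scale $u$ so that one of its coefficients is 1, and let $\sigma(u)$ be obtained
by raising each coefficient to the power $p$. As $F$ has coefficients in $\F_p$,
$\sigma(u)$ is also an irreducible divisor of $F$. Since
$\deg(u)+\deg(\sigma(u))>m$, the polynomials $u$ and $\sigma(u)$ are
proportional, and by our scaling they are equal. Thus $u\in\F_p[x,y,z]$.

Finally, $u$ is irreducible of degree greater than 1 and divides
$z(x-y)\widehat h$, so it divides $\widehat h$ and is not divisible by $z$.
Hence $u(x,y,1)\in\F_p[x,y]$ is an absolutely irreducible factor of $h$, of
degree $\deg(u)>\frac{2m}{3}$.\hfill$\Box$

\end{document}
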